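\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exm}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\BO}{B\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\String}{\mathrm{String}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ko}{\mathit{ko}}
\newcommand{\ku}{\mathit{ku}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\SH}{\mathit{SH}}
\newcommand{\SK}{\mathit{SK}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Ext}{\mathrm{Ext}}
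\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}

\title[Steenrod operations on non-vector-bundle Thom spectra]{Steenrod operations on non-vector-bundle Thom spectra are detected by vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Debray and Yu computed the input to Baker--Lazarev's Adams spectral sequence for the ``fake vector bundle'' twists of $H\Z$, $\ku$, $\ko$, and $\tmf$. Their proof tests candidate answers against known bordism groups and a list of particular bundles. We give a short proof which needs neither and treats all cases at once. It rests on one observation: a natural operation of degree $k$ on spaces over $\BO/BG$ is determined by its values on vector bundles, provided the cohomology of $\BO/BG$ injects into that of $\BO$ through degree $k$. We also make explicit two conventions on which the formulas for $\tmf$ depend.
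\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $V\to X$ be a virtual vector bundle of rank zero, with Thom spectrum $X^V$ and mod $2$ Thom class $U$. Thom's description of the Stiefel--Whitney classes, together with the Cartan formula, gives
\begin{equation}\label{thom}
  \Sq^n(Ux)=U\sum_{i+j=n}w_i(V)\,\Sq^j(x).
\end{equation}
This is the starting point for Adams spectral sequence computations of the $\ko$- or $\tmf$-homology of $X^V$. These theories also have twists which come from no vector bundle, and some of those arise in the study of anomalies in supergravity and string theory. Debray--Yu~\cite{DY} showed that \eqref{thom} persists for a large class of such twists. Our aim is to deduce their theorem directly from \eqref{thom} and its mod $3$ analogue.

\subsection*{Statement of results}
Let $(G,R)$ be one of $(\SO,H\Z)$, $(\Spin^c,\ku)$, $(\Spin,\ko)$, or $(\String,\tmf)$. The orientation $MG\to R$ defines a map $\BO/BG\to B\GL_1(R)$. A twist $f\colon X\to B\GL_1(R)$ obtained from a map $X\to\BO/BG$ is called a \emph{fake vector bundle twist}. It is specified by a class $a\in H^1(X;\Z/2)$ together with
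\begin{itemize}
  \item no further data, for $H\Z$;
  \item a class $c\in H^3(X;\Z)$, for $\ku$;
  \item a class $b\in H^2(X;\Z/2)$, for $\ko$;
  \item a supercohomology class $d\in\SH^4(X)$, for $\tmf$.
\end{itemize}
In the last case there are associated mod $2$ classes $t(d)$ and $\delta$, in degrees $2$ and $4$. A bar will denote the reduction of a class mod $p$.

The Thom spectrum $Mf$ is an $R$-module. For $H=H\Z/p$, Baker--Lazarev's spectral sequence~\cite{BL01} for $\pi_*(Mf)^\wedge_p$ has $E_2$-page $\Ext_{H_R^*H}(H_R^*(Mf),\Z/p)$, where $H_R^*$ denotes cohomology in the category of $R$-modules. The main theorem of~\cite{DY} describes the module in this formula.

\begin{thm*}[Debray--Yu; Theorem~\ref{main} below]
Let $f$ be a fake vector bundle twist over any space $X$, with $a=0$ if $p=3$. Then $H_R^*(Mf)\cong U\cdot H^*(X;\Z/p)$, and the generators of $H_R^*H$ act as follows.
\begin{enumerate}
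  \item For $R=H\Z$, $\ko$, or $\tmf$ and $p=2$, they act by \eqref{thom}, with $a$, $b$, $ab+\Sq^1b$, and $\delta$ in place of $w_1,\dotsc,w_4$. For $\tmf$ one takes $b=t(d)$.
  \item For $R=\ku$ and $p=2$, $Q_0(Ux)=U(ax+Q_0x)$ and $Q_1(Ux)=U((\bar c+a^3)x+Q_1x)$.
  \item For $R=\tmf$ and $p=3$, $\beta(Ux)=U\beta x$ and $\cP^1(Ux)=U(\bar dx+\cP^1x)$.
\end{enumerate}
\end{thm*}

Here is the argument. The difference between the two sides of any of these formulas is a natural operation, of some degree $k\le4$, on the cohomology of spaces over $\BO/BG$. It vanishes on vector bundle twists, by the classical formulas. An operation of degree $k$ sees only the cohomology of $\BO/BG$ in degrees at most $k$, and this injects into the cohomology of $\BO$. So the difference is zero.

The proof in~\cite[\S2.3]{DY}, which is the only earlier one we know, goes by undetermined coefficients. It first reduces to the Thom class, using the Thom diagonal and a Cartan formula in $R$-modules. Some coefficients are then found by identifying universal Thom spectra with bordism spectra~\cite{Bea17}, running the Adams spectral sequence for each candidate answer, and comparing with known bordism groups. For $\tmf$ at $p=2$ it also uses the low-degree cohomology of $\BO/B\String$ and four test bundles. The present proof uses no spectral sequence, bordism group, or test bundle. It needs neither the coproduct on $H_R^*H$ nor the connectivity of $MG\to R$.

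We borrow from earlier work as follows. Pulling back to vector bundles is Debray--Yu's idea: it is how they find seven of their eight coefficients for $\tmf$. What we add is that the universal bundle detects the entire formula, in every case. Studying a twisted operation on the product of a classifying space of twists with an Eilenberg--Mac Lane space is a standard method; Atiyah--Segal~\cite[\S4]{AS06} use it to find $d_3$ in twisted $K$-theory. For $\ko$, Hebestreit--Joachim~\cite{HJ20} proved a closely related result: the cohomology of parametrized $\ko$ is induced along a twisted embedding of $\cA(1)$ into an algebra of operations over the space of twists.

Two conventions enter the statement for $\tmf$.
\begin{enumerate}
  \item We take $\delta$ to be the class which equals $w_4(V)$ on the twist of every vector bundle $V$, orientable or not. This is how $\delta$ is used in the proof in~\cite[\S2.3]{DY}. In~\cite[\S1.2.4]{DY}, the same letter denotes a class depending only on $d$, which we call $\delta_0(d)$. We show that
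  \[\delta=\delta_0(d)+a\,\Sq^1t(d).\]
  The two agree if $a=0$ or $t(d)=0$. In general the theorem is false with $\delta_0(d)$ in place of $\delta$ (Proposition~\ref{adem}).
  \item The identification of twists with supercohomology classes involves a sign. We choose the one which gives the formula for $\cP^1$ printed in~\cite{DY}. With the other, $\bar d$ is replaced by $-\bar d$. The mod $2$ statements hold for both.
\end{enumerate}

\subsection*{Outline}
In \S\ref{s:twists} we set up Thom spectra and the twists, proving the facts about them that we need. In \S\ref{s:input} we recall the classical formulas (\S\ref{ss:classical}), prove the detection lemma (\S\ref{ss:detect}), and prove the main theorem (\S\ref{ss:proof}). The examples in \S\ref{s:examples} show that both conventions matter.

\section{Thom spectra and fake vector bundle twists}\label{s:twists}

\subsection{Thom spectra and their $R$-module cohomology}
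Throughout, $p$ is $2$ or $3$, $H=H\Z/p$, and cohomology has $\Z/p$ coefficients unless we specify others. The ring $R$ is $H\Z$, $\ku$, $\ko$, or $\tmf$, with its $E_\infty$-map $R\to H\Z\to H$. All our constructions are invariant under weak equivalence, so we assume spaces are CW complexes.

Write $F_R$ for the spectrum of $R$-module maps, and put $H_R^*(M)=\pi_{-*}F_R(M,H)$. Composition makes this a module over $H_R^*H$. Forgetting $R$-linearity gives a homomorphism $\phi$ from $H_R^*H$ to the Steenrod algebra. The next result gives meaning to the statement of the main theorem; it does not involve twists.

\begin{thm}[{Baker~\cite[\S1]{Bak20}; Henriques--Hill~\cite[\S2]{Hil07}, \cite{DFHH14}; see also~\cite[\S13.1]{BR21}}]\label{algebras}
Let $Q_0=\Sq^1$ and $Q_1=\Sq^1\Sq^2+\Sq^2\Sq^1$. For $p=2$ and $R=H\Z$, $\ku$, $\ko$, $\tmf$, the map $\phi$ is injective, and its image is respectively
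\[
\cA(0)=\langle\Sq^1\rangle,\quad \cE(1)=\langle Q_0,Q_1\rangle,\quad \cA(1)=\langle\Sq^1,\Sq^2\rangle,\quad \cA(2)=\langle\Sq^1,\Sq^2,\Sq^4\rangle.
\]
For $p=3$, the algebra $\cA^{\tmf}=H_{\tmf}^*H$ is generated by two elements $\beta$ and $\cP^1$, which $\phi$ sends to the Bockstein and the first reduced power.
\end{thm}

Following Ando--Blumberg--Gepner--Hopkins--Rezk~\cite{ABGHR14a}, a \emph{twist} $f\colon X\to B\GL_1(R)$ is a local system on $X$ of $R$-modules equivalent to $R$, and its \emph{Thom spectrum} $Mf$ is the colimit of this local system. A virtual bundle $V\colon X\to\BO$ gives a local system of spheres $S^V$ whose colimit is the classical Thom spectrum $X^V$~\cite[\S3]{ABGHR14a}. The twist $R\wedge S^V$ is classified by $J_R\circ V$, where $J_R$ is the composite $\BO\to B\GL_1(\mathbb S)\to B\GL_1(R)$.

We will use the Thom isomorphism in the following natural form.

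\begin{lem}\label{thomiso}
Let $T\colon B\to B\GL_1(R)$ be a twist. Suppose $p=2$ or $B$ is simply connected. For $g\colon X\to B$ there is an isomorphism
\[H^*(X)\overset\cong\longrightarrow H_R^*(M(Tg)),\qquad x\longmapsto Ux,\]
which is natural for maps of spaces over $B$. If $Tg\simeq J_RV$, there is an identification $H_R^*(M(Tg))\cong H^*(X^V)$ under which $x\mapsto Ux$ is a classical Thom isomorphism and each $\theta\in H_R^*H$ acts as $\phi(\theta)$.
\end{lem}

\begin{proof}
The local system $F_R(T,H)$ on $B$ consists of free $H$-modules of rank one. It is classified by a map to $B\GL_1(H)=K((\Z/p)^\times,1)$, which is null by hypothesis. Fix a trivialization. Then, naturally in the space $X$ over $B$,
\begin{equation}\label{limit}
F_R(M(Tg),H)\simeq\lim_XF_R(Tg,H)\simeq\lim_XH\simeq F_{\mathbb S}(X_+,H).
\end{equation}
Taking homotopy groups proves the first claim.

If $Tg\simeq R\wedge S^V$, then $M(Tg)\simeq R\wedge X^V$, because $R\wedge-$ preserves colimits. The adjunction $F_R(R\wedge X^V,N)\simeq F_{\mathbb S}(X^V,N)$ is natural in the $R$-module $N$, so for $N=H$ it carries $\theta$ to $\phi(\theta)$. Our trivialization pulls back to one of $F_{\mathbb S}(S^V,H)$. This is an $H$-orientation of $V$, and \eqref{limit} is its Thom isomorphism.
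\end{proof}

\subsection{The twists and their characteristic classes}\label{ss:fake}
For each of the four pairs $(G,R)$ there is an $E_\infty$-map $MG\to R$: the Thom class for $H\Z$, the Atiyah--Bott--Shapiro orientation for $\ku$ and $\ko$~\cite{Joa04}, and the Ando--Hopkins--Rezk orientation for $\tmf$~\cite{AHR10}. Such a map amounts to a null-homotopy of $J_R|_{BG}$ through infinite loop maps~\cite{ABGHR14b}. Form the cofibers of infinite loop spaces
\[q\colon\BO\longrightarrow B_G=\BO/BG,\qquad q^+\colon B\SO\longrightarrow B_G^+=B\SO/BG.\]
The null-homotopy gives a map $T\colon B_G\to B\GL_1(R)$ such that
\begin{equation}\label{extends}
T\circ q\simeq J_R.
\end{equation}
This construction goes back to May--Quinn--Ray~\cite[\S IV.2]{MQRT77}. The \emph{fake vector bundle twists} are the composites $Tg$ with $g\colon X\to B_G$. We will use no property of $T$ besides \eqref{extends}.

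\begin{lem}\label{connectivity}
For $G=\SO$, $\Spin$, and $\String$, the maps $q$ and $q^+$ induce isomorphisms on cohomology in degrees at most $1$, $3$, and $7$ respectively.
\end{lem}
\begin{proof}
Both maps have fiber $BG$, which is $1$-, $3$-, and $7$-connected respectively.
\end{proof}

It remains to name the twists by cohomology classes, as in~\cite[\S1.2]{DY}. The space $B_G^+$ is the universal cover of $B_G$, and $\pi_1B_G=\Z/2$. Hence the map
\[\RP^\infty\times B_G^+\longrightarrow B_G,\qquad (L,y)\longmapsto q(L-1)+y,\]
where $L$ is the tautological line bundle, is an isomorphism on homotopy groups. Using it, we write a map $X\to B_G$ as a class $a\in H^1(X;\Z/2)$ and a map $X\to B_G^+$. Since $q$ is additive, $q(V)$ has coordinates $w_1(V)$ and $q^+(V^+)$, where $V^+=V-(\det V-1)$. The Whitney formula $w(V)=(1+w_1(V))\,w(V^+)$ and the identity $w_3(V^+)=\Sq^1w_2(V^+)$ give
\begin{equation}\label{whitney}
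w_2(V)=w_2(V^+),\qquad w_4(V)=w_4(V^+)+w_1(V)\,\Sq^1w_2(V^+).
\end{equation}

Let $\beta_\Z$ be the integral Bockstein. The space $B_\SO^+$ is a point. The spaces $B\Spin$ and $B\Spin^c$ are the fibers of the infinite loop maps $w_2$ and $\beta_\Z w_2$ on $B\SO$. So $B_\Spin^+=K(\Z/2,2)$ and $B_{\Spin^c}^+=K(\Z,3)$, with fundamental classes $b$ and $c$ pulling back to $w_2$ and $\beta_\Z w_2$.

For $G=\String$, recall that degree-$4$ \emph{supercohomology} $\SH^4$ is represented by the fiber $\SK(4)$ of $\beta_\Z\Sq^2\colon K(\Z/2,2)\to K(\Z,5)$~\cite[\S1]{Fre08}. Let $t\colon\SK(4)\to K(\Z/2,2)$ be the projection. Its fiber is $K(\Z,4)$. The mod $3$ reduction $\bar d\in H^4(\SK(4);\Z/3)$ of the universal class is the class which restricts to the fundamental class on this fiber.

There is an equivalence $B_\String^+\simeq\SK(4)$; compare Freed~\cite[Proposition 1.9]{Fre08}. Indeed, a map to $\SK(4)$ is a class $t$ together with an integral lift of $t^2$, and the universal lift takes the value $\pm2$ on a generator of $\pi_4\SK(4)$. The class $p_1$ lifts $w_2^2$ and takes the value $\pm2$ on a generator of $\pi_4B\SO$. So $(w_2,p_1)$ defines a map $B\SO\to\SK(4)$ which is an isomorphism on $\pi_{\le4}$. This exhibits $\SK(4)$ as the Postnikov truncation $\tau_{\le4}B\SO=\tau_{\le7}B\SO$, which is $B_\String^+$.

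Fix any such equivalence. Then $(q^+)^*t=w_2$. As $p_1$ spans $H^4(B\SO;\Z/3)$, Lemma~\ref{connectivity} shows that
\begin{equation}\label{sign}
(q^+)^*\bar d=\varepsilon p_1,\qquad\varepsilon=\pm1.
\end{equation}
Composing the equivalence with negation on $\SK(4)$ changes $\varepsilon$. \emph{We take $\varepsilon=1$.}

\begin{defn}\label{delta}
Let $\delta_0\in H^4(\SK(4);\Z/2)$ and $\delta\in H^4(B_\String;\Z/2)$ be the classes with $(q^+)^*\delta_0=w_4$ and $q^*\delta=w_4$. They exist and are unique by Lemma~\ref{connectivity}.
\end{defn}

By \eqref{whitney} and uniqueness, $\delta=\delta_0+a\,\Sq^1t$. Altogether, the mod $2$ classes on the spaces $B_G$ pull back to $\BO$ as follows:
\begin{equation}\label{dictionary}
q^*a=w_1,\qquad q^*b=q^*t=w_2,\qquad q^*\bar c=\Sq^1w_2,\qquad q^*\delta=w_4.
\end{equation}
We write $f_a$, $f_{a,c}$, $f_{a,b}$, and $f_{a,d}$ for the twists with the indicated coordinates. The pullbacks of $t$, $\delta_0$, and $\delta$ to $X$ are written $t(d)$, $\delta_0(d)$, and $\delta$.

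\section{The input to the Adams spectral sequence}\label{s:input}

\subsection{Review: the formulas for vector bundles}\label{ss:classical}
Let $V\to X$ be a virtual bundle of rank zero. At $p=2$ we have \eqref{thom}; see~\cite[\S8]{MS74}. Applying $\Sq^3=\Sq^1\Sq^2$ to $U$ gives
\begin{equation}\label{w3}
w_3=w_1w_2+\Sq^1w_2.
\end{equation}
Also $Q_1U=\Sq^1(Uw_2)+\Sq^2(Uw_1)=U(\Sq^1w_2+w_1^3)$. Since $Q_1$ is a derivation,
\begin{equation}\label{Q1}
Q_1(Ux)=U\bigl((\Sq^1w_2+w_1^3)x+Q_1x\bigr).
\end{equation}
At $p=3$, suppose $V$ is oriented. Then $\beta U=0$ because $U$ is the reduction of an integral class, and $\cP^1U=Up_1$ by Wu's theorem~\cite[Theorem 19.7]{MS74}. Hence
\begin{equation}\label{P1}
\beta(Ux)=U\beta x,\qquad\cP^1(Ux)=U(p_1x+\cP^1x).
\end{equation}

\subsection{Detecting operations over a base}\label{ss:detect}

\begin{defn}
An \emph{operation of degree $k$ over $B$} is a family of additive maps $D_g\colon H^n(X)\to H^{n+k}(X)$, for all $n\ge0$ and all $g\colon X\to B$, such that $h^*D_g=D_{gh}h^*$ for every $h\colon Y\to X$.
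\end{defn}

\begin{lem}[Detection]\label{detect}
Let $q\colon E\to B$ be injective on cohomology in degrees at most $k$, and let $D$ be an operation of degree $k$ over $B$. If $D_{qV}=0$ for every map $V\colon X\to E$, then $D=0$.
\end{lem}

\begin{proof}
Let $K=K(\Z/p,n)$, with fundamental class $\iota$. Let $\pr\colon B\times K\to B$ be the projection, and put $\omega=D_\pr(1\times\iota)$. For any $g\colon X\to B$ and $x\in H^n(X)$, regarded as a map $X\to K$, we have $D_g(x)=(g,x)^*\omega$. So it suffices to show $\omega=0$.

The restriction of $\omega$ to $B\times\{*\}$ is $D_\id(0)=0$. The reduced cohomology of $K$ is of finite type and vanishes below degree $n$. Therefore, by the K\"unneth theorem,
\[\omega\in\bigoplus_{i\le k}H^i(B)\otimes\widetilde H^{n+k-i}(K).\]
The map $(q\times\id)^*$ is injective on this subspace. But $(q\times\id)^*\omega=D_{qV}(1\times\iota)=0$, where $V\colon E\times K\to E$ is the projection.
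\end{proof}

\subsection{Proof of the main theorem}\label{ss:proof}

\begin{thm}[{Debray--Yu~\cite[\S2.3]{DY}}]\label{main}
Let $X$ be a space and $a\in H^1(X;\Z/2)$. Under the Thom isomorphism, the module structures are as follows.
\begin{enumerate}
\item The $\cA(0)$-module $H_{H\Z}^*(Mf_a)$ is given by
\[\Sq^1(Ux)=U(ax+\Sq^1x).\]
\item For $c\in H^3(X;\Z)$, the $\cE(1)$-module $H_\ku^*(Mf_{a,c})$ is given by
\[Q_0(Ux)=U(ax+Q_0x),\qquad Q_1(Ux)=U\bigl((\bar c+a^3)x+Q_1x\bigr).\]
\item For $b\in H^2(X;\Z/2)$, the $\cA(1)$-module $H_\ko^*(Mf_{a,b})$ is given by
\[\Sq^1(Ux)=U(ax+\Sq^1x),\qquad\Sq^2(Ux)=U(bx+a\,\Sq^1x+\Sq^2x).\]
\item For $d\in\SH^4(X)$, the $\cA(2)$-module $H_\tmf^*(Mf_{a,d})$ is given by the formulas in \textup{(3)} with $b=t(d)$, together with
\[\Sq^4(Ux)=U\Bigl(\delta x+\bigl(a\,t(d)+\Sq^1t(d)\bigr)\Sq^1x+t(d)\,\Sq^2x+a\,\Sq^3x+\Sq^4x\Bigr).\]
\item For $d\in\SH^4(X)$, the $\cA^\tmf$-module $H_\tmf^*(Mf_{0,d};\Z/3)$ is given by
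\[\beta(Ux)=U\beta x,\qquad\cP^1(Ux)=U(\bar dx+\cP^1x).\]
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{algebras} the listed operations generate $H_R^*H$, so we need only verify the formulas. Consider first (1)--(4), and write the twist as $Tg$ with $g\colon X\to B_G$. Each formula has the shape $\theta(Ux)=U\Phi_g(x)$. Here $\theta\in H_R^kH$, and $\Phi_g(x)$ is a sum of terms $g^*(v)\,\alpha(x)$ with $v\in H^*(B_G)$ and $\alpha$ a Steenrod operation. Define $D_g$ by
\[UD_g(x)=\theta(Ux)-U\Phi_g(x).\]
By the naturality in Lemma~\ref{thomiso}, $D$ is an operation of degree $k$ over $B_G$. We check the two hypotheses of Lemma~\ref{detect} for $q\colon\BO\to B_G$.

\emph{$D$ vanishes on vector bundles.} If $g=qV$, then $Tg\simeq J_RV$ by \eqref{extends}. So by Lemma~\ref{thomiso}, we may compute $\theta(Ux)$ with the ordinary Steenrod operations on $H^*(X^V)$. After the substitutions \eqref{dictionary} and \eqref{w3}, the formula to be proved is \eqref{thom} or \eqref{Q1}.

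\emph{$q^*$ is injective through degree $k$.} For $G=\SO$, $\Spin$, and $\String$, the degree $k$ is at most $1$, $2$, and $4$ respectively, so Lemma~\ref{connectivity} applies. For $G=\Spin^c$ we have $k\le3$. In these degrees the cohomology of $K(\Z/2,1)\times K(\Z,3)$ has basis $1,a,a^2,a^3,\bar c$. These classes pull back to $1,w_1,w_1^2,w_1^3,w_1w_2+w_3$, which are linearly independent.

Thus $D=0$, which proves (1)--(4).

For (5), the twist $f_{0,d}$ factors through $B_\String^+$. This space is simply connected, so Lemma~\ref{thomiso} applies to it at $p=3$. Define $D$ as before and use $q^+\colon B\SO\to B_\String^+$. Then $D$ vanishes on oriented bundles by \eqref{P1} and \eqref{sign}, and $(q^+)^*$ is injective through degree $4$ by Lemma~\ref{connectivity}. Again $D=0$.
\end{proof}

\begin{rem}
The formulas describe actual $H_R^*H$-modules, so they satisfy the relations of $H_R^*H$ without further checking. Only part (5) used the choice $\varepsilon=1$. For either sign, the same proof gives $\cP^1(Ux)=U(\varepsilon\bar dx+\cP^1x)$.
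\end{rem}

\section{Examples: the two conventions for \texorpdfstring{$\tmf$}{tmf}}\label{s:examples}

\subsection{Nonorientable twists and the class $\delta$}
In terms of $a$ and $d$, Theorem~\ref{main} says
\[\Sq^4U=U\bigl(\delta_0(d)+a\,\Sq^1t(d)\bigr).\]
The second term cannot be removed by renaming the twists, because without it the formulas violate an Adem relation.

\begin{prop}\label{adem}
Let $s_4$ be the operator obtained from the formula for $\Sq^4$ in Theorem~\ref{main} by putting $\delta_0(d)$ in place of $\delta$. There are $X$, $a$, and $d$ for which $\Sq^1$, $\Sq^2$, and $s_4$ do not define an $\cA(2)$-module.
\end{prop}

\begin{proof}
We have $s_4(Ux)=\Sq^4(Ux)+Uex$, where $e=a\,\Sq^1t(d)$. The relation $\Sq^1\Sq^4+\Sq^4\Sq^1+\Sq^2\Sq^1\Sq^2=0$ holds in $\cA(2)$, so
\[
(\Sq^1s_4+s_4\Sq^1+\Sq^2\Sq^1\Sq^2)U=\Sq^1(Ue)+Uea=U\,\Sq^1e=Ua^2\,\Sq^1t(d).
\]
Take $X=\RP^\infty\times B\SO_3$. Let $a$ be the generator from the first factor, and let $d=q^+(W-3)$, where $W$ is the tautological bundle on the second. Then $a^2\,\Sq^1t(d)=a^2w_3(W)\ne0$.
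\end{proof}

\subsection{The sign at the prime $3$}
If $V$ is spin, let $\lambda(V)$ be the usual class with $2\lambda(V)=p_1(V)$. Then $p_1\equiv-\lambda\pmod3$. So with $\varepsilon=1$, the twist whose Thom spectrum is $\tmf\wedge X^V$ has $d=-\lambda(V)$. When $V$ is the stable normal bundle of a manifold, this is $\lambda$ of the tangent bundle. The other convention, $d=\lambda(V)$, has $\varepsilon=-1$. The choice affects the isomorphism class of the module attached to $d$.

\begin{exm}
Let $X=\mathbb{HP}^2$. Let $d$ be the generator of $H^4(X;\Z)$ which pulls back to the square of a generator of $H^2(\mathbb{CP}^5;\Z)$. Then $\cP^1\bar d=-\bar d^{\,2}$, and so
\[\cP^1\cP^1U=U(\bar d^{\,2}+\varepsilon\,\cP^1\bar d)=(1-\varepsilon)\,U\bar d^{\,2}.\]
This is zero for $\varepsilon=1$ and nonzero for $\varepsilon=-1$.
\end{exm}

\end{document}
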